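\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\dom}{\mn{dom}}
\newcommand{\tp}{\mn{tp}}
\newcommand{\agg}{\mn{agg}}
\newcommand{\flt}{\mn{flat}}
\newcommand{\goal}{\mn{goal}}
\newcommand{\coCSP}{\mathrm{coCSP}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\ALCI}{\mathcal{ALCI}}
\newcommand{\SHI}{\mathcal{SHI}}
\newcommand{\cc}[1]{\textup{\textsc{#1}}}

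\title{A Short Route to Rewritability in MDDLog, MMSNP,\\
and Expressive Description Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feier, Kuusisto, and Lutz proved that rewritability into first-order logic
(FO) is \cc{2NExpTime}-complete, and rewritability into monadic Datalog is in
\cc{3ExpTime}, for monadic disjunctive Datalog, complemented MMSNP, and
ontology-mediated queries based on expressive description logics. We give a
short proof of their upper bounds. A single construction, resting on one gluing
lemma, yields finite CSP templates for all of these languages, with or without
answer variables. It needs no normal form for programs and no translation of
ontologies into programs, and we do not use Rossman's theorem. The same proof
puts Datalog-rewritability in \cc{2NExpTime} with no assumption about equality.
For MMSNP, this bound was previously obtained by universal algebra over infinite
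templates.
\end{abstract}

\section{Introduction}

An ontology-mediated query (OMQ) combines a database query with a logical theory
about the data. If the OMQ can be rewritten into first-order logic (FO), monadic
Datalog (MDLog), or Datalog (DLog), then a conventional database engine can
evaluate it. For ontologies in description logics (DLs) of the $\ALC$ family,
rewritings do not always exist, and one would like to decide when they do.
Bienvenu, ten Cate, Lutz, and Wolter \cite{BCLW14} linked this question to
monadic disjunctive Datalog (MDDLog) and to the logic MMSNP of Feder and Vardi
\cite{FV98}. Bourhis and Lutz \cite{BL16} proved \cc{2NExpTime} lower bounds.

The main theorem of Feier, Kuusisto, and Lutz \cite{FKL19} supplies the upper
bounds. For MDDLog, complemented MMSNP, and OMQs with unions of conjunctive
queries (UCQs) and DLs up to $\SHI$, FO-rewritability is in \cc{2NExpTime} and
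MDLog-rewritability is in \cc{3ExpTime}. For programs that `have equality',
DLog-rewritability is in \cc{2NExpTime}. The proof is a chain of translations.
An OMQ becomes a program, answer variables become constants, constants are
eliminated, rules are contracted and split into biconnected parts, and the result
is turned into a constraint satisfaction problem (CSP). Rewritings and sizes are
traced through every link, and Rossman's theorem \cite{Ros08} is used to pass
from FO to UCQs. Mottet, Nagy, Pinsker, and Wrona \cite{MNPW24} later settled
DLog-rewritability for all MMSNP sentences, by means of $\omega$-categorical
templates, canonical polymorphisms, and a new loop lemma. Barsukov, Pinsker, and
Rydval \cite{BPR} used structural Ramsey theory to extend the FO result to the
larger logic GMSNP.

The aim of this paper is to prove all of these upper bounds for MDDLog, MMSNP,
and OMQs by one elementary argument. It has two parts. In the first, the
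\emph{type} of an element is the set of all small conjunctive queries that it
satisfies. Gluing two structures at elements of equal type changes no type, and
this fact gives the templates directly. Programs and ontologies enter only
through a description of which types are allowed. In the second part, we show
that a CSP is rewritable as soon as it is rewritable on instances of high girth.
For FO, a swap of two facts and Hanf locality take the place of Rossman's
theorem. For DLog, where the statement is posed as an open problem in
\cite{FKL19}, we unravel an instance along a proof tree after closing the bags
under short paths.

Like \cite{FKL19}, we end by calling the known decision procedures for a single
finite template, and we take the lower bounds from \cite{BL16}. No result of
\cite{FKL19} or \cite{MNPW24} is used. Two points about the statement deserve
mention. For queries with answer variables, the MDLog result concerns MDLog
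\emph{with parameters}, which is what is proved in \cite{FKL19}. Also,
\cite{FKL19} asserts that the lower bound for DLog survives the restriction to
programs that have equality. We do not prove this clause. It is asserted there
on the basis of the Boolean case, in which it fails
(Proposition~\ref{prop:eq}).

Several of our ideas have earlier sources. Aggregating conjunctions into single
facts and passing to high girth is due to Feder and Vardi \cite{FV98}. The plan
of applying this to rewritability comes from \cite{FKL19}, as do the case
distinction on equalities between answers, the treatment of multiple templates,
and the MDLog case of Theorem~\ref{thm:girth}. Our types are related to the
subqueries used in \cite{BCLW14} and to the pieces of Hubi\v{c}ka and
Ne\v{s}et\v{r}il \cite{HN15}. Our specifications are formulas with unary negation
\cite{tCS13}, and we process them by type elimination \cite{Pra79}. The FO
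argument is in the tradition of \cite{AG94,NT00,Ats08,LLT07}, and closing a set
under short paths is a familiar device for sparse graphs, see for
example~\cite{SS88}.

Section~\ref{sec:prelim} fixes notation and states the results that we import.
We construct the templates in Section~\ref{sec:templates} and study CSPs on high
girth in Section~\ref{sec:girth}. Section~\ref{sec:rewr} combines the two and
obtains the theorem for MDDLog and MMSNP. Section~\ref{sec:omq} does so for OMQs,
and Section~\ref{sec:disc} concludes.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} $I$ is a finite set of facts over a relational schema, and
$\dom(I)$ is the set of elements that occur in it. Queries are evaluated on
instances with non-empty domain, and answers and quantifiers range over that
domain. A \emph{structure} is a possibly infinite set of facts together with a
non-empty domain, which may contain isolated elements. We write $I\to J$ if there
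is a homomorphism from $I$ to $J$, and $I\to S$ if $I\to T$ for some $T$ in the
set~$S$.

The \emph{incidence graph} of $I$ has the elements and the facts as nodes, with
one edge between $R(a_1,\dots,a_\ell)$ and $a_i$ for each position $i$. Paths,
cycles, and components of $I$ are those of this multigraph. The \emph{length} of
a path or cycle is the number of facts on it. The \emph{girth} of $I$ is the
least length of a cycle, and $I$ is a \emph{forest}, of infinite girth, if there
is no cycle.

An \emph{MDDLog program} $\Pi$ over the EDB schema $\Sbf_E$ is a finite set of
rules $\beta_1\vee\dots\vee\beta_i\leftarrow\alpha_1\wedge\dots\wedge\alpha_j$
with $i\geq 0$ and $j\geq 1$, in which every head variable occurs in the body.
Heads use only IDB relations, that is, relations outside $\Sbf_E$. These have
arity at most one, except for an $n$-ary relation $\goal$ that occurs only as the
sole head atom of \emph{goal rules}. We write $I\models\Pi(\abf)$ if
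$\goal(\abf)$ holds in all models of $\Pi$ that contain $I$. The size $|\Pi|$
includes the schema. Boolean MDDLog programs and complements of MMSNP sentences
can be translated into each other in polynomial time \cite{BCLW14}, so MMSNP
needs no separate treatment.

In a \emph{DLog program}, every head is a single atom and IDB relations may have
any arity. In an \emph{MDLog program with $n$ parameters}, moreover, $\goal$ has
arity $n$, the other IDB relations have arity $n$ or $n+1$, and all IDB atoms of
a rule carry the same tuple of variables in their last $n$ positions. For an
$n$-ary query, MDLog will always mean MDLog with $n$ parameters; for $n=0$, this
is ordinary monadic Datalog. Conjunctive queries (CQs) and UCQs may use equality.
The atom $\mn{true}(x)$ abbreviates the UCQ saying that $x$ occurs in some EDB
fact. A query is \emph{$\Lmc$-rewritable} if it is equivalent to a query in the
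language $\Lmc$.

A \emph{template} is a non-empty instance $T$ over a schema without nullary
relations. The Boolean query $\coCSP(T)$ is true on $J$ if $J\not\to T$, and
likewise for a set of templates. An \emph{obstruction set} for $T$ is a set of
instances such that $J\not\to T$ iff some member of the set maps to $J$. We use
the following results about finite templates.

\begin{thm}\label{thm:csp}\leavevmode
\begin{enumerate}
\item If $T$ has an obstruction set of forests, then $\coCSP(T)$ is
MDLog-rewritable. If it has one of bounded treewidth, then $\coCSP(T)$ is
DLog-rewritable \cite{FV98}.
\item Given a schema and a template $T$ over it, deciding whether $\coCSP(T)$ is
rewritable is in \cc{NP} for FO \cite{LLT07}, in \cc{NP} for DLog
\cite{Bar16,CL17}, and in \cc{ExpTime} for MDLog \cite{CL17}.
\end{enumerate}
\end{thm}

We also need two classical facts.
\begin{description}
\item[Hanf locality \cite{FSV95}.] For each FO sentence $\varphi$, there is a
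$\rho$ with the following property. Two finite structures agree on $\varphi$
whenever some bijection between them preserves the isomorphism type of the
$\rho$-neighborhood of every element, taken in the Gaifman graph.
\item[Erd\H{o}s--Hajnal \cite{EH66}.] For all $u,c,g\geq 2$, there is a finite
$u$-uniform hypergraph of girth exceeding $g$ in which every $c$-coloring of the
vertices has a monochromatic edge.
\end{description}

\section{MDDLog, Types, and CSP}
\label{sec:templates}

Let $Q$ be an $n$-ary query over $\Sbf_E$. Fix a candidate answer $\cbf$, that
is, an $n$-tuple of constants in which repetitions are allowed, and let $C$ be
the set of its entries. A \emph{$\cbf$-instance} is an $\Sbf_E$-instance whose
domain is non-empty and includes $C$. In this section, the domain of every
structure includes $C$.

A \emph{specification} of $Q$ at $\cbf$ is a formula $\psi(x)$ over a schema
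$\Sbf\supseteq\Sbf_E$ with two properties. First, it is a Boolean combination of
equality-free CQs that may mention $C$ and have no free variable other than $x$.
Second, for every $\cbf$-instance $I$,
\[
  I\not\models Q(\cbf)\quad\text{iff}\quad
  \text{some $\Sbf$-structure $M\supseteq I$ satisfies }\forall x\,\psi(x).
\]

\begin{lem}\label{lem:specprog}
A specification of an MDDLog program at $\cbf$ can be computed in polynomial
time.
\end{lem}
\begin{proof}
For each IDB relation $P\neq\goal$, introduce a relation $\overline P$ and the
conjunct $P(x)\leftrightarrow\neg\overline P(x)$, omitting $x$ if $P$ is nullary.
For each non-goal rule, add the negation of the Boolean CQ that consists of its
body and its overlined head atoms. For each goal rule whose head can be
instantiated to $\goal(\cbf)$, add the negation of the instantiated body, read as
a Boolean CQ. Then $\forall x\,\psi$ says that the non-goal rules hold and that
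no goal rule produces $\goal(\cbf)$.
\end{proof}

From now on, $\psi$ is an arbitrary specification of $Q$ at $\cbf$.

\subsection{Types and Gluing}

Let $m\geq 1$ bound the number of atoms in each CQ of $\psi$, let $w\geq1$ bound
the arities in $\Sbf$, and put $k=mw+1$. A \emph{pattern} is a set $p$ of at most
$m$ atoms over $\Sbf$ with arguments from $\{x_1,\dots,x_k\}\cup C$. We write
$p(\abf)$ for the result of substituting $\abf$ for $x_1,\dots,x_k$. The number
$N$ of patterns satisfies
\begin{equation}\label{eq:N}
  N\leq\bigl(|\Sbf|\,(k+n)^w+1\bigr)^m .
\end{equation}
A set of at most $m$ facts has at most $k-1$ elements. We can therefore
\emph{read it as a pattern} by replacing its elements outside $C$ with distinct
variables, and we are free either to reserve $x_1$ for a prescribed element or to
avoid $x_1$.

A \emph{type} is a set of patterns. Its \emph{Boolean part} consists of the
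members in which $x_1$ does not occur. The type of an element $a$ in a structure
$M$ is
\[
  \tp_M(a)=\{p\mid p(a,a_2,\dots,a_k)\subseteq M
  \text{ for some }a_2,\dots,a_k\in\dom(M)\}.
\]
After renaming variables, with $x$ becoming $x_1$, each CQ in the formula
$\psi(x)\wedge\bigwedge_{c\in C}\psi(c)$ is a pattern. A type $t$ is \emph{legal}
if this formula is true when each CQ is evaluated by membership in $t$.

A \emph{labeled instance} $A$ is an $\Sbf$-instance together with a finite
non-empty set of \emph{labeled elements}. This set is disjoint from $C$ and
contains all other elements of $A$, and possibly some isolated ones. Each labeled
element $a$ carries a type $\lambda(a)$, and all labels have the same Boolean
part. Let $A^+$ be the structure obtained from $A$ by adding
$p(a,a_2,\dots,a_k)$, with fresh $a_2,\dots,a_k$, for every labeled $a$ and every
$p\in\lambda(a)$. We call $A$ \emph{consistent} if
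$\tp_{A^+}(a)\subseteq\lambda(a)$ for all labeled $a$. Informally, making all
labels true does not make anything else true.

Clearly, consistency is preserved when we remove facts or isolated labeled
elements. Moreover,
\begin{itemize}
\item[($*$)] $A$ is consistent if there is a homomorphism $h$ from $A$ to some
structure $M$ that fixes $C$ and satisfies $\lambda(a)=\tp_M(h(a))$ for all
labeled $a$.
\end{itemize}
Indeed, such an $h$ extends to $A^+$, so
$\tp_{A^+}(a)\subseteq\tp_M(h(a))$.

\begin{lem}[Gluing]\label{lem:glue}
Let $A$ and $B$ be consistent labeled instances whose labels have the same
Boolean part $\theta$. If they share at most one labeled element, and agree on
its label, then $A\cup B$ is consistent.
\end{lem}
\begin{proof}
Build $A^+$ and $B^+$ with different fresh elements. They then meet only in $C$
and in the shared element $b$, if there is one, and we may take $(A\cup B)^+$ to
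be contained in $A^+\cup B^+$. Let $F=p(a,a_2,\dots,a_k)\subseteq A^+\cup B^+$,
where by symmetry $a$ is labeled in $A$.

Read $F\setminus A^+$ as a pattern $p'$, reserving $x_1$ for $b$ if $b$ exists
and avoiding $x_1$ otherwise. These facts lie in $B^+$, and $B$ is consistent.
Hence $p'\in\lambda(b)$ in the first case, and $p'\in\theta\subseteq\lambda(a)$
in the second. In both cases, $A^+$ contains a copy of $F\setminus A^+$ under a
map that fixes $C$ and $b$. Together with the identity on $A^+$, this map sends
$F$ into $A^+$ and fixes $a$. As $A$ is consistent, $p\in\lambda(a)$.
\end{proof}

A \emph{fragment} of a labeled instance consists of at most $m$ of its facts, the
labeled elements in them, and one further labeled element, which need not be new.

\begin{lem}\label{lem:frag}
If all fragments of $A$ are consistent, then so is $A$.
\end{lem}
\begin{proof}
A match of a pattern at $a$ in $A^+$ uses at most $m$ facts of $A$. Take the
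fragment given by these facts and $a$. Glue on the remaining labeled elements one
at a time, each being a fragment without facts. The result $B$ is consistent, and
$B^+$ contains the match.
\end{proof}

\subsection{The Templates}

For a pattern $p$ and types $\tbf=t_1,\dots,t_k$, let $p[\tbf]$ be $p$ viewed as
a labeled instance in which $x_i$ has label $t_i$. A set $U$ of legal types with
Boolean part $\theta$ is \emph{self-supporting} if for all $t\in U$ and $p\in t$,
there are $t_2,\dots,t_k\in U$ such that $p[t,t_2,\dots,t_k]$ is consistent.
Unions of such sets are self-supporting, so there is a largest one, $U_\theta$.

\begin{lem}\label{lem:model}
Every consistent labeled instance with labels in $U_\theta$ is contained in a
model of $\forall x\,\psi$.
\end{lem}
\begin{proof}
For a labeled element $a$ and $p\in\lambda(a)$, attach at $a$ a fresh copy of a
consistent $p[\lambda(a),t_2,\dots,t_k]$ with all $t_i\in U_\theta$. Repeat this
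fairly, so that every pair $(a,p)$ is eventually treated, and let $M$ be the
union of all stages. By construction, $\lambda(a)\subseteq\tp_M(a)$. Conversely,
a match of a pattern lies in a finite stage, and all finite stages are consistent
by Lemma~\ref{lem:glue}. Thus $\tp_M(a)=\lambda(a)$ for all labeled $a$. Since
the labels are legal, $\psi$ holds at all labeled elements and at all members
of~$C$.
\end{proof}

Let $\Sbf'_E$ have a $k$-ary relation $R_p$ for each pattern $p$ over $\Sbf_E$.
For a $\cbf$-instance $I$ and an $\Sbf'_E$-instance $J$ with no element in $C$,
put
\begin{align*}
 \agg(I)&=\{R_p(\abf)\mid \abf\in\dom(I)^k,\ p(\abf)\subseteq I\},\\
 \flt(J)&=\textstyle\bigcup\{p(\abf)\mid R_p(\abf)\in J\},\\
 T_\theta&=\{R_p(\tbf)\mid R_p\in\Sbf'_E,\ \tbf\in U_\theta^k,\
 p[\tbf]\text{ is consistent}\}.
\end{align*}
Let $S_\cbf$ be the set of those $T_\theta$ for which $\flt(T_\theta)$ is a
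$\cbf$-instance. This condition depends only on which relations occur in
$T_\theta$. It serves to discard templates that no actual input can use.

\begin{thm}\label{thm:templates}\leavevmode
\begin{enumerate}
\item If $I$ is a $\cbf$-instance, then $I\models Q(\cbf)$ iff
$\agg(I)\not\to S_\cbf$.
\item If $J$ has girth exceeding $k$ and $\flt(J)$ is a $\cbf$-instance, then
$\flt(J)\models Q(\cbf)$ iff $J\not\to S_\cbf$.
\item $S_\cbf$ can be computed in time polynomial in $|\psi|\cdot 2^{kN}$.
\end{enumerate}
\end{thm}
\begin{proof}
For Point~1, let $M\supseteq I$ satisfy $\forall x\,\psi$. The types of its
elements are legal and have a common Boolean part $\theta$. By ($*$), the labeled
instance $p[\tp_M(a_1),\dots,\tp_M(a_k)]$ is consistent whenever
$p(\abf)\subseteq M$. Hence these types form a self-supporting set, and $\tp_M$
is a homomorphism from $\agg(I)$ to $T_\theta$. Each fact of $I$, read as a
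pattern $p$, makes $R_p$ occur in $\agg(I)$ and thus in $T_\theta$. So
$T_\theta\in S_\cbf$.

Conversely, let $h\colon\agg(I)\to T_\theta$. Label each $a\in\dom(I)\setminus C$
with $h(a)$. If there is no such $a$, add an isolated element labeled with any
value of $h$. Read a fragment as a pattern $p$, reserving $x_1$ for its further
element. This shows that, up to renaming, the fragment is part of $p[h(\abf)]$
for some $R_p(\abf)\in\agg(I)$, and so it is consistent. Lemmas~\ref{lem:frag}
and~\ref{lem:model} yield $I\not\models Q(\cbf)$.

For Point~2, note that $J\to\agg(\flt(J))$: fix the elements that occur in
$\flt(J)$ and map the others anywhere. By Point~1, $\flt(J)\not\models Q(\cbf)$
therefore implies $J\to S_\cbf$. Conversely, let $h\colon J\to T_\theta$, and
turn $\flt(J)$ into a labeled instance by labeling each $a\in\dom(J)$ with
$h(a)$. No fact $R_p(\abf)$ of $J$ repeats an element, so each contributes a copy
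of the consistent $p[h(\abf)]$. A fragment is covered by the contributions of at
most $m+1\leq k$ facts of $J$. These facts form a forest, and can thus be listed
so that each shares at most one element with the union of the earlier ones. By
Lemma~\ref{lem:glue}, the fragment is consistent. We finish again by
Lemmas~\ref{lem:frag} and~\ref{lem:model}.

For Point~3, there are $2^N$ types and $2^{kN}$ tuples $\tbf$. Since
$k,|C|\leq N$, the structure $p[\tbf]^+$ has $O(N^3)$ elements, and consistency
can be tested by trying all $k$-tuples of them. To compute $U_\theta$, start with
the legal types whose Boolean part is $\theta$, and delete types that violate the
support condition until none does.
\end{proof}

\begin{exa}
Point~2 needs high girth. Let $Q$ ask for a directed $r$-triangle, and let
$p=\{r(x_1,x_2)\}$. All elements of a two-way infinite directed path have the
same type $t$, so some template contains $R_p(t,\dots,t)$. Every instance that
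uses only $R_p$ maps to this template, although three $R_p$-facts suffice to
create a triangle in $\flt(J)$.
\end{exa}

\section{Rewritability of CSPs on High Girth}
\label{sec:girth}

This section is only about CSPs. We start with the well-known sparse
incomparability lemma \cite{NR89,FV98}, which we derive from the
Erd\H{o}s--Hajnal theorem for completeness.

\begin{lem}\label{lem:sparse}
For every non-empty instance $J$, finite set of templates $S$, and $g\geq 1$,
there is an instance $K\to J$ of girth exceeding $g$, in which the same relations
occur as in $J$, such that $K\to T$ iff $J\to T$ for all $T\in S$.
\end{lem}
\begin{proof}
Take a hypergraph $H$ as in the Erd\H{o}s--Hajnal theorem, with vertex set $V$,
girth exceeding $g$, and $c\geq|\dom(T)|^{|\dom(J)|}$ for all $T\in S$. Let its
edges be large enough that in each edge $e$ we can pick pairwise distinct
vertices $v_{e,f,i}$, one for each fact $f\in J$ and position $i$ of $f$. For
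each edge $e$ and each $f=R(a_1,\dots,a_\ell)\in J$, put into $K$ the fact
\[
  R\bigl((a_1,v_{e,f,1}),\dots,(a_\ell,v_{e,f,\ell})\bigr).
\]
The first projection shows $K\to J$. Given $h\colon K\to T$, extend $h$
arbitrarily to $\dom(J)\times V$ and color $v\in V$ by the map $h(\cdot,v)$. The
color of a monochromatic edge is a homomorphism from $J$ to $T$.

Finally, send each element $(a,v)$ of $K$ to $v$, and each fact to an edge that
produced it. The $v_{e,f,i}$ within an edge are distinct, so this sends a cycle
of $K$ to a non-backtracking closed walk of the same length in the incidence
graph of $H$. Hence that length exceeds $g$.
\end{proof}

\begin{thm}\label{thm:girth}
Let $T$ be a template, $g\geq1$, and
$\Lmc\in\{\mathrm{FO},\mathrm{MDLog},\mathrm{DLog}\}$. If some $\Lmc$-query agrees
with $\coCSP(T)$ on all instances of girth exceeding $g$, then $\coCSP(T)$ is
$\Lmc$-rewritable. For $\Lmc=\mathrm{FO}$, it is even UCQ-rewritable.
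\end{thm}
\begin{proof}
Let $J\not\to T$. Lemma~\ref{lem:sparse} provides $K\to J$ with $K\not\to T$ and
girth exceeding $G$, where $G\geq g$ is chosen below independently of $J$. We
find $O\to K$ with $O\not\to T$ that has bounded size in the FO case, is a forest
in the MDLog case, and has bounded treewidth in the DLog case. The instances $O$
so obtained form an obstruction set. In the FO case, this set is finite up to
isomorphism and thus gives a UCQ. In the other two cases, we apply Point~1 of
Theorem~\ref{thm:csp}.

\smallskip\noindent\emph{The case of FO.}
Relativize the given sentence to the elements that occur in facts, so that we can
delete facts without deleting elements. Let $\rho$ be its Hanf radius and
$G=\max\{g,4\rho+4\}$. Choose $O\subseteq K$ minimal with $O\not\to T$.

Assume that $O$ has facts $e,f$ such that every element of $e$ is at Gaifman
distance more than $2\rho$ from every element of $f$. Consider the disjoint
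unions
\[
   O\uplus(O-e-f)\qquad\text{and}\qquad(O-e)\uplus(O-f).
\]
If an element is at distance more than $\rho$ from $e$ in $O$, then deleting $e$
does not affect its $\rho$-neighborhood. Match its copies in $O$ and $O-e-f$ with
its copies in $O-e$ and $O-f$, respectively. Every other element is at distance
more than $\rho$ from $f$, and we match its copies the other way round. By Hanf
locality, the sentence does not distinguish the two unions. Yet both have girth
exceeding $g$, and only the second maps to $T$, a contradiction.

Thus the incidence graph of $O$ has diameter at most $D=4\rho+4$. If a graph of
diameter at most $D$ has a cycle, then it has one with at most $2D+1$ edges,
which here means at most $D$ facts. Since $G\geq D$, the instance $O$ is a tree.
At any element $a$, it splits into branches, one for each fact that contains $a$.
For each $t\in\dom(T)$, some branch has no homomorphism to $T$ that sends $a$ to
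$t$. The union of these branches does not map to $T$, so by minimality $a$ lies
in at most $|\dom(T)|$ facts. Bounded degree and bounded diameter give bounded
size.

\smallskip\noindent\emph{The case of MDLog.}
Let $\Gamma$ be the given program. By adding $\mn{true}$ atoms, we may assume
that every variable of a rule occurs in an EDB atom of that rule. Let $d\geq 1$
bound the number of EDB atoms per rule, and put $G=d(g+1)$. Since
$K\models\Gamma$, there is a proof tree for $\goal$. Each of its nodes $v$ is a
ground rule that uses a set $F_v\subseteq K$ of at most $d$ EDB facts, and the
children of $v$ derive the IDB facts in its body.

Take disjoint copies of the $F_v$. Whenever a child derives a fact $P(a)$,
identify its copy of $a$ with that of its parent. The result $O$ maps to $K$, and
the proof tree lifts to $O$, so $O\models\Gamma$. The $F_v$ are forests, joined
along a tree at single elements. Hence $O$ is a forest, $\Gamma$ is correct on
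it, and $O\not\to T$.

\smallskip\noindent\emph{The case of DLog.}
Define $d$, $G$, and the sets $F_v$ as in the previous case. Copies must now be
joined at several elements, which could create short cycles. To prevent this, we
first enlarge the $F_v$. Call $B\subseteq K$ \emph{closed} if it contains every
path of $K$ of length at most $g$ that joins two elements of $\dom(B)$.

Starting from $F_v$, add the facts of a violating path as long as there is one.
During the first $d$ steps, the set has at most $d+dg=G$ facts and is thus a
forest. The new path therefore cannot join two elements of the same old
component, as it would coincide with the old path between them. So each step
reduces the number of components, which is initially at most $d$. The process
stops after fewer than $d$ steps with a closed $B_v\supseteq F_v$ of at most $G$
facts.

Take disjoint copies $B'_v$ of the $B_v$. For adjacent nodes $u$ and $v$,
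identify the two copies of every element of $\dom(B_u)\cap\dom(B_v)$. The result
$O$ has a tree decomposition with the bags $\dom(B'_v)$, which are of bounded
size. The projection $\pi\colon O\to K$ is injective on each bag. The proof tree
again lifts, so $O\models\Gamma$. To conclude $O\not\to T$, it remains to show
that $O$ has girth exceeding $g$.

Assume that $Z$ is a cycle of length at most $g$ in $O$. Take a minimal subtree
of the proof tree whose sets $B'_v$ cover the facts of $Z$. It is not a single
node, since otherwise $\pi(Z)$ would be a short cycle in $K$. Let $v$ be a leaf
of the subtree and $u$ its neighbor in it. By minimality, $Z$ has a fact
$f\in B'_v\setminus B'_u$, and it has a fact outside $B'_v$. Consider the maximal
segment of $Z$ around $f$ whose facts lie in $B'_v$. Each of its two end elements
also occurs in a fact covered by another node of the subtree, and hence lies in
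the bag of $u$. Thus $\pi$ maps the segment to a path of length at most $g$
between two elements of $\dom(B_u)$. As $B_u$ is closed, $\pi(f)\in B_u\cap B_v$.
But then all elements of $f$ have been identified with their copies in $B'_u$, so
$f\in B'_u$, a contradiction.
\end{proof}

\section{FO-, MDLog-, and Datalog-Rewritability of MDDLog Programs}
\label{sec:rewr}

Let $Q$ be an $n$-ary query that has a specification at every $\cbf$ and is
preserved under homomorphisms: if $h\colon I\to I'$ and $I\models Q(\abf)$, then
$I'\models Q(h(\abf))$. It is well known that MDDLog programs and the OMQs of
Section~\ref{sec:omq} are preserved in this way; their rules and ontologies are
equality-free, so countermodels can be pulled back along $h$ by duplicating
elements. We let $\cbf$ range over the $n^n$ tuples formed from $n$ fixed
constants.

\subsection{Deciding Rewritability}

\begin{prop}\label{prop:main}
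For $\Lmc\in\{\mathrm{FO},\mathrm{MDLog},\mathrm{DLog}\}$, the following are
equivalent:
\begin{enumerate}
\item $Q$ is $\Lmc$-rewritable;
\item for every $\cbf$, each template in $S_\cbf$ maps to some $T\in S_\cbf$ such
that $\coCSP(T)$ is $\Lmc$-rewritable.
\end{enumerate}
Moreover, if $Q$ is FO-rewritable, then it is UCQ-rewritable.
\end{prop}
\begin{proof}
Assume Point~1. Each template in $S_\cbf$ maps to a \emph{maximal} one, that is,
to a $T\in S_\cbf$ such that $T\to T'\in S_\cbf$ implies $T'\to T$. We show that
$\coCSP(T)$ is $\Lmc$-rewritable for such a $T$. Let $T^*$ be obtained by applying
Lemma~\ref{lem:sparse} to $T$, $S_\cbf$, and $k$. For an $\Sbf'_E$-instance $K$,
put $I_K=\flt(K\uplus T^*)$. This is a $\cbf$-instance because the same relations
occur in $T^*$ as in $T$. If $K$ has girth exceeding $k$, then
\[
   I_K\models Q(\cbf)\quad\text{iff}\quad K\uplus T^*\not\to S_\cbf
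   \quad\text{iff}\quad K\not\to T .
\]
The first equivalence is Point~2 of Theorem~\ref{thm:templates}. The second holds
since $T^*\to T$, and since $T^*\to T'\in S_\cbf$ implies $T\to T'$ and thus
$T'\to T$. By Theorem~\ref{thm:girth}, it suffices to express
`$I_K\models Q(\cbf)$' by an $\Lmc$-query over $K$.

This is a substitution. The elements of $I_K$ come from $K$ or from the fixed
finite set $E=C\cup\dom(T^*)$. Let $\beta$ be an $\Sbf_E$-atom whose arguments
are members of $E$ or variables ranging over $\dom(K)$. Then `$\beta\in I_K$' is
a UCQ $\varphi_\beta$ over $K$. It says that $\beta$ is one of the fixed facts in
$\flt(T^*)$ or that $\beta\in p(\zbf)$ for some $R_p(\zbf)\in K$.
\begin{itemize}
\item In an FO-rewriting of $Q$, plug in $\cbf$ and relativize all quantifiers to
the elements that occur in facts. Split each quantifier into one over $\dom(K)$
and a finite case distinction over $E$. Evaluate the equalities that involve $E$,
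and replace each relational atom $\beta$ by $\varphi_\beta$.
\item In a program, replace any subset of the variables of a rule by members of
$E$, in all ways that turn the parameters and the arguments of $\goal$ into
$\cbf$. Move the members of $E$ in each IDB atom into its relation name. Replace
each EDB atom $\beta$ by a disjunct of $\varphi_\beta$, in all ways, removing
equalities by identifying variables and padding empty bodies with $\mn{true}$.
The parameter positions disappear, so MDLog with parameters becomes plain MDLog.
\end{itemize}

Now assume Point~2. In the FO case, Theorem~\ref{thm:girth} lets us take UCQs as
the rewritings of the templates. UCQs, MDLog, and DLog are closed under
conjunction, so $\coCSP(S_\cbf)$ has a rewriting in the respective language. In
it, replace each atom $R_p(\zbf)$ by $p(\zbf)$, regard the members of $C$ as
variables, and add $\mn{true}$ atoms for all variables. Make $\cbf$ the tuple of
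answer variables and, in a program, append it to every IDB atom. On an instance
$I$, the resulting query $Q_\cbf$ returns exactly the tuples $\alpha(\cbf)$ such
that $\alpha\colon C\to\dom(I)$ and $\agg(I,\alpha)\not\to S_\cbf$. Here
$\agg(I,\alpha)$ is defined like $\agg(I)$, but with each constant $c$ in a
pattern interpreted as $\alpha(c)$.

We claim that the union of the $Q_\cbf$ is a rewriting of $Q$. Every answer to
$Q$ has the form $\alpha(\cbf)$ for some $\cbf$ and an injective $\alpha$. Up to
renaming, Point~1 of Theorem~\ref{thm:templates} says that $Q_\cbf$ returns it.
Conversely, let $\agg(I,\alpha)\not\to S_\cbf$ for an arbitrary $\alpha$, where
we may assume $C\cap\dom(I)=\emptyset$. Extend $\alpha$ by the identity on
$\dom(I)$, and let $I'$ consist of all facts over $\dom(I)\cup C$ that $\alpha$
maps into $I$. Then $I'$ is a $\cbf$-instance and
$\agg(I,\alpha)\subseteq\agg(I')$. Hence $I'\models Q(\cbf)$, and preservation
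under $\alpha$ gives $I\models Q(\alpha(\cbf))$.
\end{proof}

\begin{cor}\label{cor:time}
Assume that specifications of $Q$ at all $\cbf$ are given, and that
$\tau\geq n^n\cdot|\psi|\cdot2^{kN}$ for each of them. Then FO- and
DLog-rewritability of $Q$ can be decided in nondeterministic time $\tau^{O(1)}$,
and MDLog-rewritability in deterministic time $2^{\tau^{O(1)}}$.
\end{cor}
\begin{proof}
Compute all $S_\cbf$ and check Point~2 of Proposition~\ref{prop:main}. For FO and
DLog, guess the target templates, the homomorphisms, and the \cc{NP} certificates
from Theorem~\ref{thm:csp}. For MDLog, test every template and search for the
homomorphisms exhaustively.
\end{proof}

For a program $\Pi$ and the specifications of Lemma~\ref{lem:specprog}, the
numbers $m$, $w$, $n$, and $|\Sbf|$ are $O(|\Pi|)$. By~\eqref{eq:N}, $N$ is single
exponential in $|\Pi|$, and so $\tau$ is double exponential. This proves the
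upper bounds in our first main theorem. The lower bounds are Theorem~5
of~\cite{BL16}.

\begin{thm}\label{thm:mddlog}
For MDDLog programs of any arity, and for complements of MMSNP sentences,
\begin{enumerate}
\item FO-rewritability coincides with UCQ-rewritability and is
\cc{2NExpTime}-complete;
\item MDLog-rewritability is \cc{2NExpTime}-hard and in \cc{3ExpTime};
\item DLog-rewritability is \cc{2NExpTime}-complete.
\end{enumerate}
\end{thm}

\subsection{Programs that Have Equality}

In \cite{FKL19}, a program \emph{has equality} if it contains the rules
$P(y)\leftarrow P(x)\wedge\mn{eq}(x,y)$ and
$P(x)\leftarrow P(y)\wedge\mn{eq}(x,y)$ for all unary IDB relations $P$, and
mentions the EDB relation $\mn{eq}$ nowhere else. The upper bound given there for
such programs is a special case of Point~3 above. The accompanying claim of
\cc{2NExpTime}-hardness for Boolean programs of this kind is ruled out by the
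next proposition and the nondeterministic time hierarchy theorem. Nothing else in
this paper depends on this subsection.

\begin{prop}\label{prop:eq}
For Boolean MDDLog programs that have equality, DLog-rewritability is in
\cc{NExpTime}.
\end{prop}
\begin{proof}
Nullary EDB relations can be fixed in all possible ways beforehand, so assume
that $\Pi$ has none. Read goal rules as rules with an empty head. A rule that
consists of two variable-disjoint parts can be split in two, with a fresh nullary
IDB atom in the head of one part and the body of the other. We may thus assume
that the variables of each rule are connected by its EDB atoms.

For each rule with a non-empty tuple of variables $\xbf$ and EDB atoms $p(\xbf)$,
introduce a relation $R_p$ of arity $|\xbf|$. Let $\theta$ be a set of nullary
IDB facts that satisfies the variable-free rules. Let $T_\theta$ contain
$R_p(\tbf)$, for sets $t_i$ of unary IDB relations, if
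$p(\xbf)\cup\theta\cup\{P(x_i)\mid P\in t_i\}$ satisfies all rules. Let $S$ be
the set of these $T_\theta$. With $\agg$ defined as before, we have $I\models\Pi$
iff $\agg(I)\not\to S$.

In the other direction, given $J$, let $I_J$ contain for each $R_p(\abf)\in J$ a
fresh copy of $p(\xbf)$ and the facts $\mn{eq}(x_i,a_i)$. The $\mn{eq}$-rules
force $x_i$ and $a_i$ to satisfy the same IDB relations. A match of any other
rule stays within one copy or at a single $a_i$. Thus $I_J\models\Pi$ iff
$J\not\to S$, whatever the girth of $J$.

A DLog program can be evaluated on $\agg(I)$ by substitution. It can be evaluated
on $I_J$ by representing the element $x_i$ of the copy for $R_p(\abf)$ by $\abf$,
with $p$ and $i$ stored in the IDB names. Hence $\Pi$ is DLog-rewritable iff
$\coCSP(S)$ is. For maximal $T\in S$, we have $K\not\to T$ iff
$K\uplus T\not\to S$. So $\coCSP(S)$ is DLog-rewritable iff each template in $S$
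maps to a DLog-rewritable one. As $S$ has only single exponential size,
Theorem~\ref{thm:csp} gives the bound.
\end{proof}

\section{Ontology-Mediated Queries}
\label{sec:omq}

To cover OMQs, we only have to write down a specification.

\subsection{Preliminaries}

A \emph{role} is a role name $r$ or its inverse $r^-$, and $r^-(x,y)$ stands for
$r(y,x)$. \emph{Concepts} are built from $\top$, $\bot$, and concept names using
$\neg$, $\sqcap$, $\sqcup$, $\exists r.D$, and $\forall r.D$, for roles $r$. A
$\SHI$-TBox $\Tmc$ is a finite set of concept inclusions $D\sqsubseteq D'$, role
inclusions $r\sqsubseteq s$, and statements $\mn{trans}(r)$, with the usual
first-order semantics. The DL $\ALCI$ has only concept inclusions, and $\ALC$ in
addition has no inverse roles. Let $\sqsubseteq^*$ be the least preorder on roles
that contains the role inclusions of $\Tmc$ and is closed under inverting both
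sides. A role is \emph{transitive} if $\Tmc$ declares it or its inverse to be so.

An \emph{OMQ} is a triple $Q=(\Tmc,\Sbf_E,q)$, where $q$ is a UCQ and all
relations are unary or binary. We have $I\models Q(\abf)$ if $q(\abf)$ holds in
every model of $\Tmc$ that contains $I$. The language $(\SHI,\mathrm{UCQ})^-$
consists of the OMQs in which no role name $r$ of $q$ has a transitive subrole
$t\sqsubseteq^* r$. The names of the other OMQ languages are read analogously.

Let $n_q$ and $n_\Tmc\geq2$ be the sizes of $q$ and $\Tmc$. Symbols of $\Sbf_E$
that occur in neither of them affect only the domain of the input. We keep at
most one such symbol of each arity, since a rewriting can be adapted by reading
it as the disjunction of all of them.

\subsection{Rewritability of OMQs}

The following uses the standard encoding of transitive roles, see \cite{HS99}.

\begin{lem}\label{lem:specomq}
For $Q\in(\SHI,\mathrm{UCQ})^-$ and any $\cbf$, one can compute in time
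$(n_\Tmc+n_q)^{O(n_q)}$ a specification with $w=2$, $m=\max\{n_q,2\}$, and
$|\Sbf|=O(n_\Tmc^2+n_q)$.
\end{lem}
\begin{proof}
Combine the concept inclusions into a single one, $\top\sqsubseteq D_\Tmc$, in
negation normal form. Let $\mn{cl}$ consist of the subconcepts of $D_\Tmc$ and,
for each $\forall r.D$ among them, the concepts $\forall t.D$ with
$t\sqsubseteq^* r$ transitive. Take a fresh unary relation $A_D$ for each
$D\in\mn{cl}$, and let $\hat r(x,y)$ abbreviate
$\bigvee_{s\sqsubseteq^* r}s(x,y)$. Obtain $\hat q$ from $q(\cbf)$ by replacing
each role name $r$ with $\hat r$ and eliminating equality atoms by substitution,
dropping the CQs that equate distinct constants.

Let $\psi(x)$ be the conjunction of $\neg\hat q$, of $A_{D_\Tmc}(x)$, and of the
following formulas for all applicable members of $\mn{cl}$. Here $B$ is a concept
name and $t\sqsubseteq^* r$ is transitive.
\begin{gather*}
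 \neg A_\bot(x)\qquad A_B(x)\to B(x)\qquad A_{\neg B}(x)\to\neg B(x)\\
 A_{D\sqcap D'}(x)\to A_D(x)\wedge A_{D'}(x)\qquad
 A_{D\sqcup D'}(x)\to A_D(x)\vee A_{D'}(x)\\
 A_{\exists r.D}(x)\to\exists y\,(\hat r(x,y)\wedge A_D(y))\\
 \exists y\,(A_{\forall r.D}(y)\wedge\hat r(y,x))\to A_D(x)\qquad
 \exists y\,(A_{\forall r.D}(y)\wedge\hat t(y,x))\to A_{\forall t.D}(x)
\end{gather*}
Multiplying out the abbreviations gives a Boolean combination of CQs within the
stated bounds.

A model of $\Tmc$ that falsifies $q(\cbf)$ satisfies $\forall x\,\psi$ when each
$A_D$ is interpreted as $D$. Conversely, let $M\supseteq I$ satisfy
$\forall x\,\psi$. Define $\Imc$ from $M$ by keeping the domain and the concept
names, and interpreting each role $r$ as the union of $\hat r$ and the transitive
closures of all $\hat t$ with $t\sqsubseteq^* r$ transitive. Then $\Imc$ contains
$I$ and satisfies the role inclusions and transitivity statements.

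By induction on $D\in\mn{cl}$, every element in $A_D$ satisfies $D$ in $\Imc$.
The only case that is not immediate is that of $\forall r.D$ and an $r$-edge that
stems from a $\hat t$-path. There, the last formula propagates $A_{\forall t.D}$
along the path, and the one before it yields $A_D$ at the end. Hence $\Imc$ is a
model of $\Tmc$. Each role name $r$ of $q$ is interpreted as just $\hat r$, so
$\Imc$ falsifies $q(\cbf)$.
\end{proof}

By~\eqref{eq:N}, these specifications have $N\leq(n_\Tmc+n_q)^{O(n_q)}$ patterns,
and $k$ and $n$ are $O(n_q)$. Proposition~\ref{prop:main} and
Corollary~\ref{cor:time} thus give the upper bounds in our second main theorem.
As in \cite{FKL19}, the lower bounds are those of \cite{BL16}.

\begin{thm}\label{thm:omq}
There is a polynomial $p$ such that the following holds for every OMQ language
that lies between $(\ALC,\mathrm{UCQ})$ and $(\SHI,\mathrm{UCQ})^-$ or between
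$(\ALCI,\mathrm{CQ})$ and $(\SHI,\mathrm{CQ})^-$.
\begin{enumerate}
\item FO-rewritability coincides with UCQ-rewritability, is
\cc{2NExpTime}-complete, and can be decided in nondeterministic time
$2^{2^{p(n_q\log n_\Tmc)}}$.
\item MDLog-rewritability is \cc{2NExpTime}-hard and can be decided in
deterministic time $2^{2^{2^{p(n_q\log n_\Tmc)}}}$, thus in \cc{3ExpTime}.
\item DLog-rewritability can be decided in nondeterministic time
$2^{2^{p(n_q\log n_\Tmc)}}$.
\end{enumerate}
\end{thm}

\section{Discussion}
\label{sec:disc}

We have obtained the upper bounds for all three target languages from one gluing
lemma and one theorem about CSPs on high girth. The source language matters only
in Lemmas~\ref{lem:specprog} and~\ref{lem:specomq}, so the bounds of
Corollary~\ref{cor:time} apply to any homomorphism-preserved query for which
specifications can be written down. We have not revisited the further results of
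\cite{FKL19} on the shape of rewritings, canonical programs, and the complexity
of query evaluation. The gap for MDLog also remains. By
Proposition~\ref{prop:main}, it would close if MDLog-rewritability of a single
finite template turned out to be in \cc{NP}.

\begin{thebibliography}{MNPW24}\small

\bibitem[AG94]{AG94} M.~Ajtai and Y.~Gurevich. Datalog vs first-order logic.
\emph{J. Comput. Syst. Sci.} 49(3), 1994.

\bibitem[Ats08]{Ats08} A.~Atserias. On digraph coloring problems and treewidth
duality. \emph{Eur. J. Comb.} 29(4), 2008.

\bibitem[Bar16]{Bar16} L.~Barto. The collapse of the bounded width hierarchy.
\emph{J. Log. Comput.} 26(3), 2016.

\bibitem[BCLW14]{BCLW14} M.~Bienvenu, B.~ten Cate, C.~Lutz, and F.~Wolter.
Ontology-based data access: a study through disjunctive Datalog, CSP, and MMSNP.
\emph{ACM Trans. Database Syst.} 39(4), 2014.

\bibitem[BL16]{BL16} P.~Bourhis and C.~Lutz. Containment in monadic disjunctive
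Datalog, MMSNP, and expressive description logics. In \emph{KR}, 2016.
arXiv:2010.11842.

\bibitem[BPR]{BPR} A.~Barsukov, M.~Pinsker, and J.~Rydval. The golden path to
guarded monotone strict NP. arXiv:2310.01254.

\bibitem[CL17]{CL17} H.~Chen and B.~Larose. Asking the metaquestions in
constraint tractability. \emph{ACM Trans. Comput. Theory} 9(3), 2017.

\bibitem[EH66]{EH66} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs
and set-systems. \emph{Acta Math. Acad. Sci. Hungar.} 17, 1966.

\bibitem[FKL19]{FKL19} C.~Feier, A.~Kuusisto, and C.~Lutz. Rewritability in
monadic disjunctive Datalog, MMSNP, and expressive description logics.
\emph{Log. Methods Comput. Sci.} 15(2), 2019. arXiv:1701.02231.

\bibitem[FSV95]{FSV95} R.~Fagin, L.~Stockmeyer, and M.~Y.~Vardi. On monadic NP
vs.\ monadic co-NP. \emph{Inf. Comput.} 120(1), 1995.

\bibitem[FV98]{FV98} T.~Feder and M.~Y.~Vardi. The computational structure of
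monotone monadic SNP and constraint satisfaction: a study through Datalog and
group theory. \emph{SIAM J. Comput.} 28(1), 1998.

\bibitem[HN15]{HN15} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il. Universal structures
with forbidden homomorphisms. In \emph{Logic Without Borders}, De Gruyter, 2015.

\bibitem[HS99]{HS99} I.~Horrocks and U.~Sattler. A description logic with
transitive and inverse roles and role hierarchies. \emph{J. Log. Comput.} 9(3),
1999.

\bibitem[LLT07]{LLT07} B.~Larose, C.~Loten, and C.~Tardif. A characterisation of
first-order constraint satisfaction problems. \emph{Log. Methods Comput. Sci.}
3(4), 2007.

\bibitem[MNPW24]{MNPW24} A.~Mottet, T.~Nagy, M.~Pinsker, and M.~Wrona. Collapsing
the bounded width hierarchy for infinite-domain CSPs: when symmetries are enough.
\emph{SIAM J. Comput.}, 2024. arXiv:2102.07531.

\bibitem[NR89]{NR89} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Chromatically optimal
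rigid graphs. \emph{J. Comb. Theory B} 46, 1989.

\bibitem[NT00]{NT00} J.~Ne\v{s}et\v{r}il and C.~Tardif. Duality theorems for
finite structures (characterising gaps and good characterisations).
\emph{J. Comb. Theory B} 80, 2000.

\bibitem[Pra79]{Pra79} V.~R.~Pratt. Models of program logics. In \emph{FOCS},
1979.

\bibitem[Ros08]{Ros08} B.~Rossman. Homomorphism preservation theorems.
\emph{J. ACM} 55(3), 2008.

\bibitem[SS88]{SS88} S.~Shelah and J.~Spencer. Zero-one laws for sparse random
graphs. \emph{J. Amer. Math. Soc.} 1(1), 1988.

\bibitem[tCS13]{tCS13} B.~ten Cate and L.~Segoufin. Unary negation.
\emph{Log. Methods Comput. Sci.} 9(3), 2013.

\end{thebibliography}
\end{document}
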